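\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Isotypic components of arbitrary tensor products]{Vershik--Kerov bounds for the isotypic components of arbitrary tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mkrtchyan, extending work of Vershik and Kerov, proved that for $n$ of order $N^2$ every isotypic component of $(\mathbb{C}^N)^{\otimes n}$ occupies a fraction of the space which is exponentially small in $N$. We prove that the same is true for the tensor product of any $n\geq\delta N^2$ irreducible representations of $U(N)$ of dimension greater than one. It is also true for a product of just two irreducible representations whose highest weights are macroscopically far from being constant. No regularity and no upper bound on the weights is assumed. When the total size of the weights is $O(N^2)$, this determines the logarithmic order of both the maximal and the typical relative dimension. We also obtain the corresponding bound for outer products of representations of symmetric groups. The proofs use no formula for the multiplicities. They compare two estimates for a commutator of Perelomov--Popov operators.
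\end{abstract}

\maketitle

\section{Introduction}

For $N\geq 2$, let $G=U(N)$ and $V=\mathbb{C}^N$. The irreducible representations $W_\nu$ of $G$ are indexed by signatures, that is, by integer sequences $\nu=(\nu_1\geq\dots\geq\nu_N)$. Put $d_\nu=\dim W_\nu$. Given a finite dimensional unitary representation $M$ of $G$, let $E_\nu\subset M$ be its isotypic component of type $W_\nu$. The numbers
$$
\PP_M(\nu)=\frac{\dim E_\nu}{\dim M}
$$
form a probability measure on signatures.

If $M=V^{\otimes n}$, then by Schur--Weyl duality the $E_\nu$ are also the isotypic components for the symmetric group $S_n$. In this case $\PP_M$ is the Schur--Weyl measure, and its limit as $N\to\infty$ is the Plancherel measure of $S_n$. If $M=W_\lambda\otimes W_\mu$, then $\PP_M(\nu)=c_{\lambda\mu}^\nu d_\nu/(d_\lambda d_\mu)$, where $c_{\lambda\mu}^\nu$ is the Littlewood--Richardson coefficient. We consider two questions about tensor products in large rank.

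\begin{question}
How large a fraction of a tensor product can one isotypic component occupy?
\end{question}
\begin{question}
What fraction does $E_\nu$ occupy when $\nu$ is drawn from $\PP_M$?
\end{question}

For the Plancherel measure Vershik and Kerov \cite{VK85} showed that both fractions lie between $e^{-\beta\sqrt n}$ and $e^{-\alpha\sqrt n}$ for some $\alpha,\beta>0$. The existence of the exact exponents was established by Bufetov \cite{Bu} for the typical component and by Aggarwal and Elboim \cite{AE} for the largest one. Mkrtchyan \cite{M12} proved Olshanski's conjecture that bounds of the same form hold for $V^{\otimes n}$ when $\sqrt n/N$ converges, and later studied the exact typical exponent \cite{M14}. All of these proofs start from the hook formula.

For $W_\lambda\otimes W_\mu$ no product formula is available. Question 1 was raised in this setting by Collins, Lee and \'Sniady \cite{CLS}, who proved that
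$$
\PP_M(\nu)\leq K_N\left(\frac1{\lambda_1-\lambda_N}+\frac1{\mu_1-\mu_N}\right)
$$
with a constant depending on $N$. That bound is designed for fixed rank. Here we show that the exponential decay in the rank found in \cite{M12} is a property of tensor products in general.

\subsection{Main results}
We measure the distance from a signature to the constant ones by
$$
\sigma(\lambda)=\min_{y\in\mathbb{R}}\frac1{N^2}\sum_{i=1}^N\min\{|\lambda_i-y|,N\}\in[0,1].
$$
The minimum is attained at an integer, so $\sigma(\lambda)\geq N^{-2}$ whenever $d_\lambda>1$. A lower bound on $\sigma(\lambda)$ places no restriction on how large or how irregular the entries of $\lambda$ are.

\begin{theorem}
\label{thm:two}
There is an absolute constant $c>0$ with the following property. Let $\sigma(\lambda)\geq\delta$ and $\sigma(\mu)\geq\delta$ for some $\delta>0$, and let $M=W_\lambda\otimes W_\mu\otimes M'$, where $M'$ is any nonzero representation. Then
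$$
\max_\nu\frac{\dim E_\nu}{\dim M}\leq 2e^{-c\delta^4N}.
$$
More strongly, for every signature $\nu^0$ the same bound holds for the total measure of all $\nu$ which differ from $\nu^0$ in at most $c\delta^4N$ entries.
\end{theorem}

In particular, $c_{\lambda\mu}^\nu d_\nu\leq 2e^{-c\delta^4N}d_\lambda d_\mu$ for every $\nu$. When there are many factors, it is enough that none of them is one-dimensional, as in an inequality of Littlewood--Offord type.

\begin{theorem}
\label{thm:many}
For every $\delta>0$ there is $\alpha_\delta>0$ such that the following holds for all sufficiently large $N$. If $n\geq\delta N^2$ and $M=W_{\lambda^1}\otimes\dots\otimes W_{\lambda^n}$, where all factors have dimension greater than one, then
$$
\max_\nu\frac{\dim E_\nu}{\dim M}\leq e^{-\alpha_\delta N}.
$$
\end{theorem}

Neither hypothesis can be weakened in order of magnitude. Indeed, if the factors are given by Young diagrams with $o(N^2)$ cells in total, then $M$ has only $e^{o(N)}$ isotypic components. The order $N$ of the exponent is also optimal, as the next theorem shows.

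\begin{theorem}
\label{thm:typical}
For every $\delta,\gamma>0$ there are $\alpha,\beta>0$ with the following property. For each $N$ let $M=W_{\lambda^1}\otimes\dots\otimes W_{\lambda^n}$ satisfy the hypothesis of Theorem \ref{thm:two} or of Theorem \ref{thm:many}, and suppose that $\sum_{k,i}|\lambda^k_i|\leq\gamma N^2$. Then for large $N$
$$
\alpha<-\frac1N\ln\frac{\max_\nu\dim E_\nu}{\dim M}<\beta,
$$
and
$$
\lim_{N\to\infty}\PP_M\left\{\nu:\alpha<-\frac1N\ln\frac{\dim E_\nu}{\dim M}<\beta\right\}=1.
$$
\end{theorem}

Taking all factors equal to $V$ gives a new proof of the bounds of \cite{M12} when $\sqrt n/N$ has a positive limit. Our last result concerns symmetric groups. Let $f^\lambda$ denote the dimension of the irreducible representation attached to a Young diagram $\lambda$.

\begin{theorem}
\label{thm:sym}
There is an absolute constant $c>0$ with the following property. Let $\lambda$ and $\mu$ be Young diagrams with $k$ and $l$ cells, both contained in an $L\times L$ square, and let $k,l\geq\delta L^2$. Then for every $\nu$
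$$
c_{\lambda\mu}^\nu f^\nu\leq 2e^{-c\delta^4L}\binom{k+l}{k}f^\lambda f^\mu.
$$
\end{theorem}

The left-hand side is the dimension of an isotypic component of the representation of $S_{k+l}$ induced from the representation $(\lambda,\mu)$ of $S_k\times S_l$. There are $e^{O(L)}$ components, so the order of the exponent in $L$ is again optimal.

We do not determine exact exponents, and we have not optimized the power of $\delta$. For weights of total size much larger than $N^2$ our results are one-sided.

\subsection{Limit shape results}
The macroscopic behavior of these measures is well understood. Biane \cite{B95,B98,B01} described the limit shapes for tensor products, outer products and Schur--Weyl measures in terms of free probability. For signatures with entries of order $N$, Bufetov and Gorin proved a law of large numbers \cite{BG15} and a central limit theorem \cite{BG18}. Collins, Novak and \'Sniady \cite{CNS} proved that the Perelomov--Popov operators of the two factors are asymptotically free in every semiclassical regime. These theorems control a fixed number of statistics of $\nu$. An exponential bound for one atom of $\PP_M$ requires information about a number of coordinates proportional to $N$.

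The use of Perelomov--Popov operators as noncommutative random matrices is due to Biane \cite{B95}, and Lemma \ref{lem:moments} is an elementary instance of their freeness. The different problem of maximizing $c_{\lambda\mu}^\nu$ over all three diagrams is studied in \cite{PPY}.

\subsection{Outline of the article}
Section \ref{sec:PP} introduces the Perelomov--Popov operator $C$ on $M\otimes V$. For a tensor product it is a sum of operators $A_k$, one for each factor.

Suppose that some $\nu^0$ has measure $e^{-o(N)}$. Then some Hamming ball around $\nu^0$ of radius $o(N)$ carries at least half of the measure of its immediate neighborhood. In Section \ref{sec:small} we show that on such a ball $C$ almost commutes with every bounded intertwining operator whose partial transpose is also bounded. The reason is that $M\otimes V$ controls the addition of a cell and $M\otimes V^*$ controls its removal. By Weyl's dimension formula, the product of the two bounds is essentially independent of the shape.

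In Section \ref{sec:large} we show that in a tensor product this cannot happen on any subspace of relative dimension $e^{-o(N)}$. We also show there that many small factors combine into a large one. Section \ref{sec:main} derives the theorems.

Throughout, $c$ and $K$ denote positive absolute constants which may change from line to line, and $\ii=\sqrt{-1}$.

\section{The Perelomov--Popov Operator}
\label{sec:PP}

We write $\tau$ for the normalized trace on any space, $\|X\|$ for the operator norm, and
$$
\|X\|_2^2=\tau(X^*X),\qquad \Var X=\|X-\tau(X)\|_2^2.
$$
An operator acting on some factors of a tensor product is extended by the identity to the others. All projections are orthogonal. An operator is called \emph{equivariant} if it commutes with the diagonal action of $G$.

An operator on $M\otimes V$ is a matrix $X=\sum X_{ab}\otimes e_{ab}$ with entries in $\End M$. Put $\tr X=N^{-1}\sum_aX_{aa}\in\End M$. The partial transpose $X^\Gamma$ is the operator on $M\otimes V^*$ with entries $(X^\Gamma)_{ab}=X_{ba}$. It does not depend on the orthonormal basis of $V$. The map $X\mapsto X^\Gamma$ preserves $\|\cdot\|_2$, self-adjointness and equivariance, and it commutes with left and right multiplication by $\End M$. It does not preserve the operator norm.

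Let $J_{ab}$ be the action on $M$ of $e_{ab}\in\mathfrak{gl}_N$. The Perelomov--Popov operator \cite{PP} of $M$ is the self-adjoint equivariant operator $C$ on $M\otimes V$ with entries $C_{ab}=J_{ba}$. By Pieri's rule,
$$
W_\nu\otimes V=\bigoplus_iW_{\nu+e_i},\qquad W_\nu\otimes V^*=\bigoplus_iW_{\nu-e_i},
$$
where $e_i$ is the $i$-th unit vector and only signatures are kept. The usual computation with the quadratic Casimir element shows that $C$ acts on $W_{\nu+e_i}$ by $x_i=\nu_i-i+1$, and that $C^\Gamma$ acts on $W_{\nu-e_i}$ by $\nu_i+N-i$. Thus the spectral distribution of $C$ on $W_\nu\otimes V$ is
$$
\mm_\nu=\sum_i\frac{d_{\nu+e_i}}{Nd_\nu}\,\delta_{x_i}.
$$
Weyl's formula says that $d_\nu$ is proportional to $\prod_{i<j}(x_i-x_j)$. Comparing residues, we obtain
\begin{equation}
\label{eq:MK}
1+N\int\frac{d\mm_\nu(x)}{z-x}=\prod_{j=1}^N\left(1+\frac1{z-x_j}\right)=\exp\sum_{j=1}^N\int_{x_j-1}^{x_j}\frac{dw}{z-w},\qquad z\notin\mathbb{R}.
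\end{equation}
This is a form of the Markov--Krein correspondence; see \cite{BG15}.

If $M=W_{\lambda^1}\otimes\dots\otimes W_{\lambda^n}$, then $C=A_1+\dots+A_n$, where $A_k$ is the Perelomov--Popov operator of the $k$-th factor. Each $A_k$ is equivariant and has spectral distribution $\mm_{\lambda^k}$.

\begin{lemma}
\label{lem:moments}
Let $X$ be a function of $A_k$.
\begin{enumerate}
\item If $Y$ acts trivially on the $k$-th factor, then $\tau(XY)=\tau(X)\tau(Y)$ and $\|XY\|_2=\|X\|_2\|Y\|_2$.
\item If $Y$ and $X'$ are functions of $A_l$ and $A_m$, with $k,l,m$ distinct, then
$$
\|[Y,X+X']\|_2^2\geq 2\Var X\,\Var Y.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The normalized partial trace of $X$ over the $k$-th factor is an equivariant operator on $V$, so it equals the scalar $\tau(X)$. Applied to $X$ and to $X^*X$, this gives (1). It also shows that $[Y,X]$ is orthogonal to $[Y,X']$, because in their scalar product $X$ may be replaced by $\tau(X)$.

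It remains to estimate $\|[Y,X]\|_2$. We may assume that $\tau(X)=\tau(Y)=0$, so that $\tr X=\tr Y=0$ by Schur's lemma. The tensor $\tau((X^*)_{ab}X_{pq})$ is $G$-invariant, hence is a combination of $\delta_{aq}\delta_{bp}$ and $\delta_{ab}\delta_{pq}$. Its two contractions determine the coefficients:
$$
\tau((X^*)_{ab}X_{pq})=\frac{N\|X\|_2^2}{N^2-1}\left(\delta_{aq}\delta_{bp}-\frac1N\delta_{ab}\delta_{pq}\right).
$$
Together with the same formula for $Y$, this gives
$$
\tau(X^*Y^*XY)=\frac1N\sum_{a,b,p,q}\tau((X^*)_{ab}X_{pq})\,\tau((Y^*)_{bp}Y_{qa})=-\frac{\|X\|_2^2\|Y\|_2^2}{N^2-1}\leq0.
$$
Therefore $\|[Y,X]\|_2^2\geq\|YX\|_2^2+\|XY\|_2^2=2\|X\|_2^2\|Y\|_2^2$.
\end{proof}

\section{Commutators are Small on Small Balls}
\label{sec:small}

In this section $M$ is an arbitrary representation. Fix a signature $\nu^0$, and let $\BB_r$ be the set of signatures which differ from $\nu^0$ in at most $r$ entries. Let $P_\nu$ be the projection onto $E_\nu$, and put $\Pi_r=\sum_{\nu\in\BB_r}P_\nu$. Thus $\tau(\Pi_r)=\PP_M(\BB_r)$.

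Let $\hat\Pi_r$ be the projection onto the sum of the isotypic components of $M\otimes V$ of types $\nu+e_i$ with $\nu\in\BB_r$. It commutes with every equivariant operator. If $\nu+e_i=\nu'+e_j$, then $\nu$ and $\nu'$ differ in at most two entries, whence
\begin{equation}
\label{eq:sandwich}
\Pi_r\leq\hat\Pi_r\leq\Pi_{r+2}.
\end{equation}

\begin{proposition}
\label{prop:small}
Suppose that every signature occurring in $M$ has at most $h$ distinct entries; one can always take $h=N$. Then for every equivariant operator $Y$ on $M\otimes V$ and every function $f$,
$$
\|[Y,f(C)]\hat\Pi_r\|_2^2\leq10\,\|f(C)\|^2\,\|Y\|\,\|Y^\Gamma\|\,\frac{\sqrt{(r+2)h}}{N}\,\PP_M(\BB_{r+2}).
$$
\end{proposition}
\begin{proof}
Put $R=r+2$ and
$$
Q(\nu,\nu')=\|P_{\nu'}YP_\nu\|_2^2=\|P_{\nu'}Y^\Gamma P_\nu\|_2^2.
$$
The operator $C$ commutes with $P_\nu$ and is scalar on each isotypic component of $E_\nu\otimes V$. Hence it commutes with each diagonal block $P_\nu YP_\nu$. Removing these blocks from $Y$ and using \eqref{eq:sandwich}, we get
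\begin{equation}
\label{eq:offdiag}
\|[Y,f(C)]\hat\Pi_r\|_2^2\leq4\|f(C)\|^2\sum_{\nu\neq\nu'\in\BB_R}Q(\nu,\nu').
\end{equation}

A term on the right vanishes unless $\nu'=\nu+e_i-e_j$ for some $i\neq j$. In that case $\nu+e_i$ and $\nu'-e_i$ are signatures, being the entrywise maximum and minimum of $\nu$ and $\nu'$. The first is the only common constituent of $W_\nu\otimes V$ and $W_{\nu'}\otimes V$. The second is the only common constituent of $W_\nu\otimes V^*$ and $W_{\nu'}\otimes V^*$. Set
$$
\rho=\frac{d_{\nu+e_i}}{d_\nu},\qquad\rho'=\frac{d_{\nu'-e_i}}{d_{\nu'}}.
$$

Fix $\nu$ and $i$, and let $j\neq i$ vary. All the blocks $P_{\nu'}YP_\nu$ are supported on the component of type $\nu+e_i$ in $E_\nu\otimes V$, whose relative dimension in $M\otimes V$ is $\PP_M(\nu)\rho/N$. Their ranges are orthogonal. Therefore
\begin{equation}
\label{eq:add}
\sum_{j}\frac{Q(\nu,\nu')}{\rho}\leq\frac{\|Y\|^2\,\PP_M(\nu)}N\qquad(\nu,i\text{ fixed}).
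\end{equation}
Next fix $\nu'$ and $i$. All the blocks $P_{\nu'}Y^\Gamma P_\nu$ have range in the component of type $\nu'-e_i$ in $E_{\nu'}\otimes V^*$. In the same way,
\begin{equation}
\label{eq:remove}
\sum_{j}\frac{Q(\nu,\nu')}{\rho'}\leq\frac{\|Y^\Gamma\|^2\,\PP_M(\nu')}N\qquad(\nu',i\text{ fixed}).
\end{equation}

Separately, $\rho$ and $\rho'$ can be as large as $N$. In their product, however, all factors of Weyl's formula cancel except those belonging to the pair $\{i,j\}$. Let $u=x_i-x_j$, computed for $\nu$. Since $\nu$ and $\nu'$ are both signatures, $u\geq1$ or $u\leq-3$, and
\begin{equation}
\label{eq:cancel}
\rho\rho'=\frac{(u+1)^2}{u(u+2)}\leq\frac43.
\end{equation}

Divide the pairs in \eqref{eq:offdiag} into two classes. In the first class $\nu_i\neq\nu^0_i$. There each $\nu$ admits at most $R$ values of $i$. Each $\nu'$ admits at most $h$ values of $i$, because $\nu'-e_i$ is a signature. By \eqref{eq:cancel}, the Cauchy--Schwarz inequality, \eqref{eq:add} and \eqref{eq:remove}, the sum over this class satisfies
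$$
\sum Q\leq\frac2{\sqrt3}\left(\sum\frac Q\rho\right)^{1/2}\left(\sum\frac Q{\rho'}\right)^{1/2}\leq\frac2{\sqrt3}\|Y\|\,\|Y^\Gamma\|\frac{\sqrt{Rh}}N\PP_M(\BB_R).
$$
In the second class $\nu_i=\nu_i^0$, so $\nu'_i\neq\nu_i^0$. Now each $\nu$ admits at most $h$ values of $i$ and each $\nu'$ at most $R$, and the same bound follows. Since $16/\sqrt3<10$, the proposition follows from \eqref{eq:offdiag}.
\end{proof}

\section{Commutators are Large in a Tensor Product}
\label{sec:large}

The spectra of the $A_k$ may extend over many scales, so we work with a bounded function of these operators. Define
$$
T(u)=1-\frac1{1+\ii u}.
$$
For real $u$ we have $|T(u)|^2=\re T(u)=u^2/(1+u^2)$, and $\im T(u)$ has the sign of $u$. For a signature $\lambda$, a real $y$ and $t>0$ put
$$
\psi_\lambda(y,t)=\int\left|T\left(\frac{x-y}t\right)\right|^2d\mm_\lambda(x).
$$
This quantity is continuous in $t$ and decreases to $0$ as $t\to\infty$.

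Suppose that $y$ is a median of $\mm_{\lambda^k}$. Let $X=T((A_k-y)/t)$ and $\psi=\psi_{\lambda^k}(y,t)$. Then $\re\tau(X)=\psi$. Also $|\im\tau(X)|^2\leq\psi/2$, by the Cauchy--Schwarz inequality applied on each side of $y$. Hence
\begin{equation}
\label{eq:median}
\Var X\geq\psi/2-\psi^2\geq\psi/4\qquad\text{if }\psi\leq1/4.
\end{equation}

The two propositions of this section rely on lemmas proved in Section \ref{sec:lemmas}.

\begin{proposition}
\label{prop:large}
There are absolute constants $c_0,c>0$ with the following property. Let $M=W_{\lambda^1}\otimes W_{\lambda^2}\otimes W_{\lambda^3}$, where $\sigma(\lambda^1),\sigma(\lambda^2)\geq\delta>0$. Then there exist a function $f$ with $|f|\leq1$ and an equivariant operator $Y$ with $\|Y\|\leq1$ and $\|Y^\Gamma\|\leq3$, such that
$$
\|[Y,f(C)]\hat\Pi_r\|_2^2\geq c\,\delta^2\,\PP_M(\BB_r)
$$
whenever $\PP_M(\BB_r)\geq e^{-c_0\delta^4N}$ and $\PP_M(\BB_{r+2})\leq2\PP_M(\BB_r)$.
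\end{proposition}
\begin{proof}
Let $y_k$ be a median of $\mm_{\lambda^k}$. Lemma \ref{lem:spread} gives $\psi_{\lambda^k}(y_k,N)\geq c_*\delta$ for $k=1,2$, where $c_*\leq1/4$. Let $\varepsilon=c_1\delta$, with an absolute constant $c_1\leq c_*$ to be chosen below. Choose $t\geq N$ such that
$$
\max_{k=1,2,3}\psi_{\lambda^k}(y_k,t)=\varepsilon,
$$
and let $p$ be an index attaining the maximum. Choose $q\in\{1,2\}$ different from $p$, and then $t'\geq N$ with $\psi_{\lambda^q}(y_q,t')=c_*\delta$. Define
$$
T_k=T\left(\frac{A_k-y_k}t\right),\quad Y=T\left(\frac{A_q-y_q}{t'}\right),\quad f(x)=T\left(\frac{x-y_1-y_2-y_3}t\right).
$$
Then $\|Y\|\leq1$, and $\|Y^\Gamma\|\leq3$ by Lemma \ref{lem:words}. Note that $Y$ commutes with $T_q$. By Lemma \ref{lem:moments} and \eqref{eq:median},
\begin{equation}
\label{eq:average}
\|[Y,T_1+T_2+T_3]\|_2^2\geq\frac{c_*\delta\varepsilon}8,\qquad\|T_kT_l\|_2^2\leq\varepsilon^2\quad(k\neq l).
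\end{equation}

We now transfer these bounds to the ball. If $X$ is one of the operators in \eqref{eq:average}, then $X^*X$ is a signed sum of boundedly many words of length at most four, in the sense of Section \ref{sec:lemmas}. So Lemma \ref{lem:conc} shows, for $\Pi=\Pi_r$ and for $\Pi=\Pi_{r+2}$, that
$$
\left|\frac{\|X\Pi\|_2^2}{\tau(\Pi)}-\|X\|_2^2\right|\leq K\sqrt{c_0}\,\delta^2\leq\varepsilon^2,
$$
provided $c_0$ is small enough in terms of $c_1$. Write $b=\PP_M(\BB_r)$. By \eqref{eq:sandwich},
$$
\|[Y,T_1+T_2+T_3]\hat\Pi_r\|_2^2\geq\left(\frac{c_*\delta\varepsilon}8-\varepsilon^2\right)b,\qquad\|T_kT_l\hat\Pi_r\|_2^2\leq4\varepsilon^2b.
$$

The range of $\hat\Pi_r$ is invariant under all the $A_k$. Applying Lemma \ref{lem:additive} on this range gives
$$
\|(f(C)-T_1-T_2-T_3)\hat\Pi_r\|_2\leq540\,\varepsilon\sqrt b.
$$
Since $Y$ is a contraction commuting with $\hat\Pi_r$, for $c_1<c_*/8$ we conclude that
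$$
\|[Y,f(C)]\hat\Pi_r\|_2\geq\left(\sqrt{c_*c_1/8-c_1^2}-1080\,c_1\right)\delta\sqrt b.
$$
The expression in parentheses is positive for small $c_1$. We fix such a $c_1$, and then $c_0$.
\end{proof}

The second proposition will let us group many small factors into large ones.

\begin{proposition}
\label{prop:group}
There are absolute constants $\varepsilon_0,c_2\in(0,1)$ with the following property. Let $M=W_{\lambda^1}\otimes\dots\otimes W_{\lambda^n}$ and $\sigma_k=\sigma(\lambda^k)>0$. If $\varepsilon\leq\varepsilon_0$ and $\varepsilon\leq\sum_k\sigma_k\leq2\varepsilon$, then
$$
\PP_M\{\nu:\sigma(\nu)<c_2\varepsilon\}\leq\exp\left(-\frac{c_2\varepsilon}{\max_k\sigma_k}\right).
$$
\end{proposition}
\begin{proof}
After twisting the factors by powers of the determinant, we may assume that the minimum defining each $\sigma_k$ is attained at $y=0$. Put
\begin{equation}
\label{eq:g}
g(\nu)=\int T(x/N)\,d\mm_\nu(x).
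\end{equation}
Then $g(0)=0$. By Lemma \ref{lem:lipschitz}, $|g(\nu)|\leq18\varepsilon$ for every $\nu$ occurring in the product of any subset of the factors.

We first bound the mean of $\re g$ from below. Let
$$
X=T(C/N),\quad T_k=T(A_k/N),\quad X_k=T((C-A_k)/N),\quad T_k^\circ=T_k-\tau(T_k).
$$
The mean of $\re g$ under $\PP_M$ is $\|X\|_2^2$. In the same way, $\|X_k\|_2^2\leq18\varepsilon$. Lemmas \ref{lem:spread} and \ref{lem:lipschitz} give $\|T_k\|_2^2\geq c_*\sigma_k$ and $|\tau(T_k)|\leq9\sigma_k$. Hence $\|T_k^\circ\|_2\geq\|T_k\|_2/2$ if $\varepsilon_0$ is small. By Lemmas \ref{lem:additive} and \ref{lem:moments}, again for small $\varepsilon_0$,
$$
\|X-T_k-X_k\|_2\leq9\|T_k\|_2\|X_k\|_2\leq\tfrac12\|T_k^\circ\|_2.
$$
By Lemma \ref{lem:moments}, $T_k^\circ$ is orthogonal to $X_k$ and to $T_l^\circ$ for $l\neq k$. It follows that $|\tau(X^*T_k^\circ)|\geq\|T_k^\circ\|_2^2/2$, and Bessel's inequality yields
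\begin{equation}
\label{eq:bessel}
\|X\|_2^2\geq\frac14\sum_k\|T_k^\circ\|_2^2\geq\frac{c_*\varepsilon}{16}.
\end{equation}

Next we prove concentration. Let $Z\in\End M$ act on $E_\nu$ by $\re g(\nu)$. Let $Z_k$ be the analogous operator for the product with the $k$-th factor omitted. These two operators commute, and $\|Z-Z_k\|\leq9\sigma_k$ by Lemma \ref{lem:lipschitz}. Apply Lemma \ref{lem:azuma} to the chain $H_k=G^k$, acting on the first $k$ factors. Since $\mathcal{E}_{k-1}Z_k=\mathcal{E}_kZ_k$, we may take $b_k=18\sigma_k$, and then $\sum b_k^2\leq K\varepsilon\max\sigma_k$. Taking for $\Pi$ a spectral projection of $Z$ and using \eqref{eq:bessel}, we obtain
$$
\PP_M\{\nu:\re g(\nu)<c_*\varepsilon/32\}\leq\exp(-c\,\varepsilon/\max\sigma_k).
$$

Finally, let $\nu$ occur in $M$ with $\re g(\nu)\geq c_*\varepsilon/32$, and let $y$ be an integer attaining the minimum in $\sigma(\nu)$. Lemma \ref{lem:lipschitz}, applied to the signature $(\nu_i-y)$, gives $\psi_\nu(y,N)\leq9\sigma(\nu)$. For real $u,v$,
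$$
|T(u)-T(v)|^2=\frac{(u-v)^2}{(1+u^2)(1+v^2)}\leq2|T(u-v)|^2.
$$
Hence the variance of $T(x/N)$ under $\mm_\nu$ is at most $18\sigma(\nu)$. This variance equals $\re g(\nu)-|g(\nu)|^2$, which is at least $c_*\varepsilon/32-(18\varepsilon)^2$. For small $\varepsilon_0$ we get $\sigma(\nu)\geq c\,\varepsilon$.
\end{proof}

\subsection{Proofs of the lemmas}
\label{sec:lemmas}
The first two lemmas relate $\sigma(\lambda)$ to the measure $\mm_\lambda$.

\begin{lemma}
\label{lem:spread}
There is an absolute constant $c_*\in(0,1/4]$ such that $\psi_\lambda(y,N)\geq c_*\sigma(\lambda)$ for every $\lambda$ and every real $y$.
\end{lemma}
\begin{proof}
Take real parts in \eqref{eq:MK} at $z=y+N(-1+\ii)/2$. With $u=(x-y)/N$ we have
$$
\re\left(1+\frac N{z-x}\right)=\frac{u^2}{u^2+u+1/2}\leq\frac{6u^2}{1+u^2}.
$$
So the real part of the left-hand side of \eqref{eq:MK} is at most $6\psi_\lambda(y,N)$.

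For $0<s\leq1$ let $\ell(s)=\lambda_{\lceil Ns\rceil}/N$ and $v(s)=\ell(s)-s-y/N+1/2$. The right-hand side of \eqref{eq:MK} is $\exp\int_0^1(\ii/2-v(s))^{-1}ds$. Its modulus is at least $e^{-1}$, and its argument is $-\theta$, where
$$
\theta=\int_0^1p(v(s))\,ds,\qquad p(v)=\frac2{1+4v^2}.
$$
It therefore suffices to prove that $\pi/2-\theta\geq c\,\sigma(\lambda)$.

The function $v$ is decreasing. Choose $s_0\in[0,1]$ such that $v\geq0$ to the left of $s_0$ and $v\leq0$ to the right. Then $v(s)=(s_0-s)+(\ell(s)-b)$ for a constant $b$. Since $\ell$ is nonincreasing, letting $s$ tend to $s_0$ from either side shows that $\ell\geq b$ to the left of $s_0$ and $\ell\leq b$ to the right. Hence $|v(s)|=|s-s_0|+|\ell(s)-b|$, and
\begin{multline*}
\frac\pi2-\theta=\left(\frac\pi2-\arctan(2s_0)-\arctan(2-2s_0)\right)\\+\int_0^1\Big(p(|s-s_0|)-p\big(|s-s_0|+|\ell(s)-b|\big)\Big)ds.
\end{multline*}
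The first term and the integrand are nonnegative. If $s_0\notin[1/4,3/4]$, the first term is at least an absolute constant, and we are done because $\sigma\leq1$.

Otherwise $1/8\leq|s-s_0|\leq1$ on the set $I=(0,s_0/2)\cup((1+s_0)/2,1)$. There the integrand is at least $c\min\{|\ell(s)-b|,1\}$. Since $|\ell-b|$ grows as $s$ moves away from $s_0$, the set $I$ carries at least half of $\int_0^1\min\{|\ell-b|,1\}\,ds$. This last integral is at least $\sigma(\lambda)$.
\end{proof}

\begin{lemma}
\label{lem:lipschitz}
If $W_\nu$ occurs in $W_\xi\otimes W_\lambda$, then the function \eqref{eq:g} satisfies
$$
|g(\nu)-g(\xi)|\leq\frac9{N^2}\sum_i\min\{|\lambda_i|,N\}.
$$
\end{lemma}
\begin{proof}
By \eqref{eq:MK} at $z=\ii N$, we have $g(\nu)=1+\ii-\ii e^{\Phi(\nu)}$, where
$$
\Phi(\nu)=\sum_j\phi(x_j),\qquad\phi(x)=\int_{x-1}^x\frac{dw}{\ii N-w}.
$$
Here $|\Phi|\leq1$. Since $\phi'(x)=((\ii N-x)(\ii N-x+1))^{-1}$, we also have $|\phi'|\leq N^{-2}$ and $\int|\phi'|\leq\pi/N$.

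The representation $W_\lambda$ occurs in the tensor product of the $\Sym^{\lambda_i}V$ for $\lambda_i>0$ and the $\Sym^{-\lambda_i}V^*$ for $\lambda_i<0$. By Pieri's rule, $\nu$ is therefore reached from $\xi$ by adding or removing horizontal strips of sizes $|\lambda_i|$. During one such step the points $x_j$ move along disjoint intervals of total length $|\lambda_i|$. Thus $\Phi$ changes by at most $\min\{|\lambda_i|/N^2,\pi/N\}$. Summing over $i$ and using $e\pi<9$ proves the lemma.
\end{proof}

The next lemma starts from a resolvent identity familiar in multiple scattering theory. What matters for us is that the estimate does not involve the norms of the matrices.

\begin{lemma}
\label{lem:additive}
Let $H_1,H_2,H_3$ be Hermitian matrices of the same size, and let $T_k=T(H_k)$. Then
\begin{align*}
\|T(H_1+H_2)-T_1-T_2\|_2&\leq9\|T_1T_2\|_2,\\
\|T(H_1+H_2+H_3)-T_1-T_2-T_3\|_2&\leq90\sum_{k<l}\|T_kT_l\|_2.
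\end{align*}
\end{lemma}
\begin{proof}
The normalization of the trace is irrelevant, so in this proof we use the ordinary Hilbert--Schmidt norm. Let $S_k=1-T_k$, $S=1-T(H_1+H_2)$ and $F=T_1T_2$. From $S^{-1}=S_1^{-1}+S_2^{-1}-1$ we get $S_1S^{-1}S_2=1-F$, that is,
$$
S=S_2(1-F)^{-1}S_1.
$$
Let $F_0$ be obtained from $F$ by replacing the singular values larger than $1/2$ by zero. Then $F-F_0$ has rank at most $4\|F\|_2^2$. The matrix $S-S_2(1-F_0)^{-1}S_1$ obeys the same rank bound and has operator norm at most $3$. Its Hilbert--Schmidt norm is therefore at most $6\|F\|_2$. Moreover,
$$
\|S_2(1-F_0)^{-1}S_1-S_2S_1\|_2\leq2\|F\|_2,\qquad S_2S_1=1-T_1-T_2+T_2T_1.
$$
Since the $T_k$ are normal, $\|T_2T_1\|_2=\|F\|_2$. Adding up gives the first inequality.

For the second, apply the first to the pairs $(H_1,H_2+H_3)$ and $(H_2,H_3)$, and use
$$
\|T_1T(H_2+H_3)\|_2\leq\|T_1T_2\|_2+\|T_1T_3\|_2+9\|T_2T_3\|_2.
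$$
This proves the lemma.
\end{proof}

We turn to concentration. The following standard lemma combines martingales along chains of subgroups \cite{MS} with the Golden--Thompson inequality, used as in \cite{AW}.

\begin{lemma}
\label{lem:azuma}
Let $\{1\}=H_0\subset\dots\subset H_m$ be compact groups, with $H_m$ acting unitarily and irreducibly on $M$. Put $\mathcal{E}_jZ=\int_{H_j}gZg^{-1}dg$. If $Z$ is self-adjoint and $\|\mathcal{E}_{j-1}Z-\mathcal{E}_jZ\|\leq b_j$, then for every projection $\Pi\neq0$
$$
\left|\frac{\tau(\Pi Z)}{\tau(\Pi)}-\tau(Z)\right|^2\leq2\ln\frac1{\tau(\Pi)}\sum_jb_j^2.
$$
\end{lemma}
\begin{proof}
Assume that $\tau(Z)=0$, so that $\mathcal{E}_mZ=0$. Let $D=\mathcal{E}_{j-1}Z-\mathcal{E}_jZ$ and $\theta\in\mathbb{R}$. By convexity, $e^{\theta D}\leq\cosh(\theta b_j)+D\sinh(\theta b_j)/b_j$. Also $\tau(e^{\theta\mathcal{E}_jZ}D)=0$, since $\mathcal{E}_jD=0$. The Golden--Thompson inequality $\tau(e^{X+Y})\leq\tau(e^Xe^Y)$ for self-adjoint $X,Y$ now gives
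$$
\tau(e^{\theta\mathcal{E}_{j-1}Z})\leq e^{\theta^2b_j^2/2}\,\tau(e^{\theta\mathcal{E}_jZ}).
$$
Iterating and using Jensen's inequality, we obtain
$$
\tau(\Pi)\exp\left(\theta\frac{\tau(\Pi Z)}{\tau(\Pi)}\right)\leq\tau(\Pi e^{\theta Z})\leq\tau(e^{\theta Z})\leq\exp\Big(\frac{\theta^2}2\sum_jb_j^2\Big).
$$
It remains to optimize over $\theta$.
\end{proof}

Let $M=W_{\lambda^1}\otimes W_{\lambda^2}\otimes W_{\lambda^3}$. A \emph{word of length $m$} is a product $U=S_1\cdots S_m$ of operators
$$
S_j=\zeta_j(z_j-A_{k_j})^{-1},\qquad|\zeta_j|=|\im z_j|\geq N.
$$
The word of length zero is the identity. Every word is a contraction. For $t\geq N$, the operator $1-T((A_k-y)/t)$ and its adjoint are words of length one.

\begin{lemma}
\label{lem:words}
A word $U$ of length $m$ satisfies $\|U^\Gamma\|\leq2^mm!$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Write $U=S_1U'$ with $S_1=\zeta(z-A_k)^{-1}$, and let $J_{ab}$ denote the generators acting on the $k$-th factor. The equation $(z-A_k)U=\zeta U'$ reads
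\begin{equation}
\label{eq:entries}
zU_{ab}-\sum_pU_{pb}J_{pa}-\sum_p[J_{pa},U_{pb}]=\zeta U'_{ab}.
\end{equation}
If $k_j=k$, then $[J_{pa},S_j]=-[e_{pa},S_j]$ by equivariance. Otherwise $[J_{pa},S_j]=0$. So $[J_{pa},U]$ is a sum of at most $2m$ terms $\pm U_1e_{pa}U_2$, where $U=U_1U_2$ is a splitting into two words. Such a term contributes
$$
\pm\sum_p(U_1e_{pa}U_2)_{pb}=\pm N\tr(U_1)\,(U_2)_{ab}
$$
to the last sum in \eqref{eq:entries}. Exactly one term has $U_1$ of length zero, and it contributes $-NU_{ab}$. Thus \eqref{eq:entries} becomes
$$
U^\Gamma(z+N-A_k^\Gamma)=\zeta\,(U')^\Gamma+N\sum\pm\tr(U_1)\,U_2^\Gamma,
$$
with at most $2m-1$ summands, in each of which $U_2$ is shorter than $U$. Since $A_k^\Gamma$ is self-adjoint, $\|(z+N-A_k^\Gamma)^{-1}\|\leq1/|\zeta|\leq1/N$. As $\|\tr U_1\|\leq1$, the bound follows.
\end{proof}

\begin{lemma}
\label{lem:conc}
For every word $U$ of length at most four and every projection $\Pi\neq0$ in $\End M$,
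$$
\left|\frac{\tau(\Pi U)}{\tau(\Pi)}-\tau(U)\right|\leq K\left(\frac1N\ln\frac1{\tau(\Pi)}\right)^{1/2}.
$$
\end{lemma}
\begin{proof}
Put $Z=\tr U$, so that $\tau(\Pi U)=\tau(\Pi Z)$. Let $w\in G$ be such that $w-1$ has rank at most one, and let $w_k$ be its action on the $k$-th factor of $M$. We claim that
\begin{equation}
\label{eq:reflection}
\|w_kZw_k^{-1}-Z\|\leq K/N.
\end{equation}
Choose the basis of $V$ so that $w=1+\eta e_{11}$, where $|\eta|\leq2$. By equivariance, conjugation by $w_k$ replaces each $S_j$ with $k_j=k$ by $w^{-1}S_jw$, where $w$ now acts on $V$. After expanding, the difference in \eqref{eq:reflection} is a linear combination, with bounded coefficients, of boundedly many terms
$$
\tr(U_0e_{11}U_1e_{11}\cdots e_{11}U_s)=\frac1N\sum_p(U_0)_{p1}\,(U_1)_{11}\cdots(U_{s-1})_{11}\,(U_s)_{1p}.
$$
Here $s\geq1$ and the $U_j$ are words of length at most four. The sum is the product of a row of $U_0^\Gamma$, a contraction, and a column of $U_s^\Gamma$. Its norm is at most $\|U_0^\Gamma\|\,\|U_s^\Gamma\|$, so Lemma \ref{lem:words} proves \eqref{eq:reflection}.

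The group $G^3$ acts irreducibly on $M$. Join $\{1\}$ to $G^3$ by a chain of $3N$ steps, each of which enlarges one coordinate from $U(m-1)$ to $U(m)$. Any unit vector can be mapped to any other by a unitary $w$ with $w-1$ of rank at most one. Hence every element of $U(m)$ has the form $gw$ with $g\in U(m-1)$ and such a $w$. It follows that $\mathcal{E}_jZ$ is an average of operators $\mathcal{E}_{j-1}(w_kZw_k^{-1})$, and \eqref{eq:reflection} gives $\|\mathcal{E}_jZ-\mathcal{E}_{j-1}Z\|\leq K/N$. Now apply Lemma \ref{lem:azuma} to the real and imaginary parts of $Z$.
\end{proof}

\section{Proof of the Main Theorems}
\label{sec:main}

We will use the following observation twice. Let $\PP$ be a probability measure and $m\geq1$ an integer with $\PP(\BB_m)>2^{-m}$. Then there is $r$ such that
\begin{equation}
\label{eq:doubling}
r+2\leq3m,\qquad\PP(\BB_r)>2^{-m},\qquad\PP(\BB_{r+2})\leq2\PP(\BB_r).
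\end{equation}
Indeed, if the last inequality failed for all $r=m,m+2,\dots,3m-2$, we would have $\PP(\BB_{3m})>1$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Decomposing $M'$ into irreducibles expresses $\PP_M$ as a convex combination, so we may assume that $M'$ is irreducible. Let $\alpha=c_3\delta^4$, with a small absolute constant $c_3\leq c_0/2$, and let $m=\lceil\alpha N\rceil$. We prove that $\PP_M(\BB_m)\leq2\cdot2^{-\alpha N}$ for every center $\nu^0$. This is trivial if $\alpha N<1$, so we may assume that $m\leq2\alpha N$.

Suppose that $\PP_M(\BB_m)>2^{-m}$, and choose $r$ as in \eqref{eq:doubling}. Then Proposition \ref{prop:large} applies. Comparing it with Proposition \ref{prop:small} for $h=N$, we get
$$
c\,\delta^2\leq60\sqrt{3m/N}\leq60\sqrt{6c_3}\,\delta^2.
$$
This is false for small $c_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $\sigma_k=\sigma(\lambda^k)\geq N^{-2}$ and $\varepsilon=\min\{\varepsilon_0,\delta/8\}$. Call a signature $\nu$ \emph{large} if $\sigma(\nu)\geq c_2\varepsilon$. If two of the $\lambda^k$ are large, Theorem \ref{thm:two} applies directly. So assume that at most one is.

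Call a set of factors a \emph{block} if its $\sigma_k$ add up to a number in $[\varepsilon,2\varepsilon]$. Given disjoint blocks, replace the product over each block by a random irreducible constituent, chosen independently and according to relative dimension. Then $\PP_M$ is the average of the measures of the resulting tensor products. Theorem \ref{thm:two} applies to every outcome in which two of the chosen signatures are large. It therefore suffices to find blocks for which the remaining outcomes have exponentially small probability.

Suppose first that $\sigma_k\leq1/N$ for at least $n/2$ factors. These $\sigma_k$ add up to at least $\delta/2\geq4\varepsilon$, so for large $N$ we can form two disjoint blocks from them. By Proposition \ref{prop:group}, both chosen signatures are large except with probability at most $2e^{-c_2\varepsilon N}$.

Otherwise $1/N<\sigma_k<c_2\varepsilon$ for at least $n/2-1$ factors. These $\sigma_k$ add up to at least $4\varepsilon N-1$, so for large $N$ we can form $N$ disjoint blocks from them. By Proposition \ref{prop:group}, each chosen signature fails to be large with probability at most $e^{-1}$. Fewer than two are large with probability at most $Ne^{-(N-1)}$.
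\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
\textit{The upper bound.} If $W_\nu$ occurs in $M$, then $\nu$ is a sum of weights of the factors, so $\sum_i|\nu_i|\leq\gamma N^2$. The positive and negative entries of $\nu$ form two partitions. There are at most $e^{\pi\sqrt{2s/3}}$ partitions of an integer $s$. Hence the number of possible $\nu$ is at most $(\gamma N^2+1)^2e^{(\beta-1)N}$, where $\beta=1+2\pi\sqrt{2\gamma/3}$. It follows that
$$
\PP_M\{\nu:\PP_M(\nu)\leq e^{-\beta N}\}\leq(\gamma N^2+1)^2e^{-N}\longrightarrow0.
$$
This gives both inequalities involving $\beta$.

\textit{The lower bound.} For large $N$, Theorem \ref{thm:two} or Theorem \ref{thm:many} gives $\PP_M(\nu)<e^{-\alpha N}$ for all $\nu$, with $\alpha>0$ depending only on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $n=k+l\leq2L^2$ and
$$
\PP(\nu)=\frac{c_{\lambda\mu}^\nu f^\nu}{\binom nkf^\lambda f^\mu}.
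$$
We keep $\lambda$ and $\mu$ fixed, realize $M=W_\lambda\otimes W_\mu$ inside $V^{\otimes k}\otimes V^{\otimes l}$, and let $N\to\infty$. Since $d_\nu\sim f^\nu N^n/n!$, and likewise for $\lambda$ and $\mu$, we have $\PP_M\to\PP$.

Label the auxiliary copy of $V$ by $*$. Then $A_1=\sum_{i\leq k}(i\,*)$ and $A_2=\sum_{j>k}(j\,*)$ are sums of transpositions. The map $\tr$ leaves a permutation fixing $*$ unchanged, and sends any other permutation to an operator of norm $1/N$. With $s_{ij}=(i\,*)(j\,*)$ we have $[A_1,A_2]=\sum_{i\leq k<j}(s_{ij}-s_{ij}^{-1})$. The only terms of $[A_1,A_2]^*[A_1,A_2]$ which fix $*$ are
$$
s_{i'j}^{-1}s_{ij}=(i'\,j)(i\,j)\qquad\text{and}\qquad s_{ij'}s_{ij}^{-1}=(i\,j')(i\,j).
$$
Consequently
$$
\tr\big([A_1,A_2]^*[A_1,A_2]\big)=2kl+Z+O(1/N),
$$
where $Z$ is the sum of the $3$-cycles of $S_n$ outside $S_k\times S_l$. Let $\omega_\nu$ be the scalar by which the sum of all $3$-cycles acts in the irreducible representation $\nu$. By Schur--Weyl duality, $Z$ acts on $E_\nu$ by $z_\nu=\omega_\nu-\omega_\lambda-\omega_\mu$.

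Apply Proposition \ref{prop:small} with $Y=A_1$ and $f(x)=x$. The eigenvalues given in Section \ref{sec:PP} show that $\|A_1\|\leq L$, $\|A_1^\Gamma\|\leq N+L$ and $\|C\|\leq2L$. Every $\nu$ which occurs has at most $2L$ rows, so we may take $h=3L$. In the limit $N\to\infty$ we obtain
\begin{equation}
\label{eq:symupper}
\sum_{\nu\in\BB_r}\PP(\nu)(2kl+z_\nu)\leq40L^3\sqrt{3L(r+2)}\;\PP(\BB_{r+2}).
\end{equation}

To estimate $z_\nu$ we work in the induced representation of $S_n$. It is an orthogonal sum of subspaces of equal dimension indexed by the $k$-subsets $I\subset\{1,\dots,n\}$. Let $\tilde Z$ be the sum of all $3$-cycles minus the scalar $\omega_\lambda+\omega_\mu$. Its spectral distribution is the law of $z_\nu$ under $\PP$. Its only nonzero blocks lead from $I$ to $(I\setminus\{i\})\cup\{j\}$, where $i\in I$ and $j\notin I$, and they equal
$$
(i\,j)\Big(\sum_{i'\in I\setminus\{i\}}(i\,i')+\sum_{j'\notin I\cup\{j\}}(j\,j')\Big).
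$$
The two inner sums are Jucys--Murphy elements, whose eigenvalues are contents of cells of $\lambda$ and of $\mu$. So each block has norm at most $2L$.

A closed walk consisting of $q$ exchanges and starting at a given $I$ is described by a sequence of $2q$ letters in which every letter appears an even number of times. There are at most $(2q-1)!!\,n^q\leq(2qn)^q$ such sequences. For even $q$ this gives
\begin{equation}
\label{eq:symmoment}
\sum_\nu\PP(\nu)z_\nu^q=\tau(\tilde Z^q)\leq(8qL^3)^q.
\end{equation}

Now let $\alpha=c_4\delta^4$ and $m=\lceil\alpha L\rceil$. As before, we may assume that $\alpha L\geq1$, so that $m\leq2\alpha L$. Suppose that $\PP(\nu^0)>2^{-m}$ for some $\nu^0$, and choose $r$ as in \eqref{eq:doubling}. By H\"older's inequality and \eqref{eq:symmoment} with $q=2m$, the conditional mean of $|z_\nu|$ on $\BB_r$ is at most $23mL^3$. Dividing \eqref{eq:symupper} by $L^4\PP(\BB_r)$, we find
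$$
2\delta^2\leq\frac{2kl}{L^4}\leq\frac{23m}L+240\sqrt{\frac mL}\leq K\sqrt{c_4}\,\delta^2.
$$
This is false for a small absolute constant $c_4$. Hence $\PP(\nu)\leq2\cdot2^{-\alpha L}$ for all $\nu$.
\end{proof}

\begin{thebibliography}{Mkr14}

\bibitem[AE26]{AE}
A.~Aggarwal and D.~Elboim.
\newblock On the maximal dimension of an irreducible representation of the symmetric group.
\newblock 2026. arXiv:2605.25995.

\bibitem[AW02]{AW}
R.~Ahlswede and A.~Winter.
\newblock Strong converse for identification via quantum channels.
\newblock {\em IEEE Trans. Inform. Theory}, 48:569--579, 2002.

\bibitem[Bia95]{B95}
P.~Biane.
\newblock Representations of unitary groups and free convolution.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 31:63--79, 1995.

\bibitem[Bia98]{B98}
P.~Biane.
\newblock Representations of symmetric groups and free probability.
\newblock {\em Adv. Math.}, 138:126--181, 1998.

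\bibitem[Bia01]{B01}
P.~Biane.
\newblock Approximate factorization and concentration for characters of symmetric groups.
\newblock {\em Int. Math. Res. Notices}, 2001(4):179--192, 2001.

\bibitem[Buf12]{Bu}
A.~I. Bufetov.
\newblock On the Vershik--Kerov conjecture concerning the Shannon--McMillan--Breiman theorem for the Plancherel family of measures on the space of Young diagrams.
\newblock {\em Geom. Funct. Anal.}, 22, 2012. arXiv:1001.4275.

\bibitem[BG15]{BG15}
Alexey Bufetov and V.~Gorin.
\newblock Representations of classical Lie groups and quantized free convolution.
\newblock {\em Geom. Funct. Anal.}, 25, 2015. arXiv:1311.5780.

\bibitem[BG18]{BG18}
Alexey Bufetov and V.~Gorin.
\newblock Fluctuations of particle systems determined by Schur generating functions.
\newblock {\em Adv. Math.}, 338:702--781, 2018.

\bibitem[CLS12]{CLS}
B.~Collins, H.~H. Lee, and P.~\'Sniady.
\newblock Dimensions of components of tensor products of the linear groups representations with applications to Beurling--Fourier algebras.
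\newblock 2012. arXiv:1210.6907.

\bibitem[CNS16]{CNS}
B.~Collins, J.~Novak, and P.~\'Sniady.
\newblock Semiclassical asymptotics of $GL_N(\mathbb{C})$ tensor products and quantum random matrices.
\newblock 2016. arXiv:1611.01892.

\bibitem[MS86]{MS}
V.~D. Milman and G.~Schechtman.
\newblock {\em Asymptotic theory of finite dimensional normed spaces}, volume 1200 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1986.

\bibitem[Mkr12]{M12}
S.~Mkrtchyan.
\newblock Asymptotics of the maximal and the typical dimensions of isotypic components of tensor representations of the symmetric group.
\newblock {\em European J. Combin.}, 33, 2012. arXiv:1008.3854.

\bibitem[Mkr14]{M14}
S.~Mkrtchyan.
\newblock Entropy of Schur--Weyl measures.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50, 2014. arXiv:1107.1541.

\bibitem[PPY19]{PPY}
I.~Pak, G.~Panova, and D.~Yeliussizov.
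\newblock On the largest Kronecker and Littlewood--Richardson coefficients.
\newblock {\em J. Combin. Theory Ser. A}, 165, 2019. arXiv:1804.04693.

\bibitem[PP68]{PP}
A.~M. Perelomov and V.~S. Popov.
\newblock Casimir operators for semisimple Lie groups.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 32:1368--1390, 1968.

\bibitem[VK85]{VK85}
A.~M. Vershik and S.~V. Kerov.
\newblock Asymptotic behavior of the maximum and generic dimensions of irreducible representations of the symmetric group.
\newblock {\em Funktsional. Anal. i Prilozhen.}, 19(1):25--36, 1985.

\end{thebibliography}

\end{document}
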